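\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Sec}[1]{Sec.~\ref{#1}}
\newcommand{\App}[1]{App.~\ref{#1}}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}
\newcommand{\Eqs}[2]{Eqs.~(\ref{#1}) and (\ref{#2})}
\newcommand{\vmin}{v_{min}}
\newcommand{\vmax}{v_{max}}
\newcommand{\h}{\tilde{h}}

\title{Halo-Independent Direct Detection\\ for Arbitrary Dark Matter Masses and Splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Halo-independent comparisons of direct detection experiments are normally made for one dark matter mass and one mass splitting at a time. The recoil-momentum method of Anderson, Fox, Kahn and McCullough avoids the choice of mass, but it is limited to elastic scattering and gives only a sufficient condition for two results to disagree. We remove both limitations, allowing any mixture of elastic, endothermic and exothermic species with arbitrary masses, splittings and velocity distributions. We derive a sharp inequality between the spectra on two target nuclei which contains no dark matter parameter. For exothermic scattering we also find a sum rule: the integral of the rescaled halo function $\h(p)$ against $dp/p^2$ is the same on every target. We then show that, in comparing two targets, it suffices to consider particles which move at the maximum speed, are infinitely heavy, or are at rest. This eliminates the scan over the mass and gives a necessary and sufficient consistency test, the exact minimum signal which one experiment implies in another, and a finite-sample $p$-value. As a sample analysis, we determine what a xenon signal near the 248~keV LZ event would imply for tungsten and lead.
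\end{abstract}

\section{Introduction}
\label{sec:intro}

Direct detection experiments search for nuclei recoiling from collisions with Galactic dark matter (DM) \cite{Goodman}. A signal in one detector will have to be checked against others built from different elements, and this comparison involves the unmeasured DM velocity distribution. It also involves the DM mass $m_\chi$ and, if the collision changes the DM state, a mass splitting $\delta$ which may be positive (endothermic \cite{TSW}) or negative (exothermic \cite{Exo}). The 248~keV event reported by LZ \cite{LZ} illustrates the difficulty. It has elastic, endothermic and exothermic interpretations \cite{Palmisano,Chattaraj}, and the predictions for other targets can depend strongly on the fastest particles in the halo \cite{GLRW}.

Halo-independent methods \cite{FLW,FKT} deal with the first of these unknowns. They now include unbinned and global likelihoods \cite{FKM,FK,GHW16}, probabilities for joint outcomes \cite{BS}, and exact optimization over all halos using single streams \cite{FIW}, linear programming \cite{IR} or convex hulls \cite{GHW17}. They have also been applied to inelastic scattering \cite{BHSZ,SY,KKS}. In all of these approaches the halo is eliminated at fixed $m_\chi$ and $\delta$, which must then be scanned or fitted. Given two well-measured signals, one can instead extract $m_\chi$ \cite{DS,HMS}, or both $m_\chi$ and $|\delta|$ \cite{BCH,GLRW}, but this does not help when one of the results is null.

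The work closest to ours is that of Anderson, Fox, Kahn and McCullough \cite{AFKM}. Using the recoil momentum $p$ as the variable (see also \cite{KG}), they showed that one curve $\h(p)$ summarizes an experiment for all DM masses, and that a ratio of two such curves identifies masses for which two experiments conflict. Their method assumes a single species which scatters elastically. They deferred more general kinematics to a later paper, and we know of no published solution. Their criterion is also one-sided: as we will see, two results can pass it and still be incompatible for every mass and every halo.

In this paper we solve the two-target problem for any mixture of species and for either sign of $\delta$. The simplest result to state is the following. For a light nucleus $L$ and a heavy nucleus $H$, with $\xi=M_H/M_L$, and for any momenta $0<p_1<p_2$,
\be
\int_{p_1}^{p_2}\h_L(p)\,\frac{dp}{p^2}\;\le\;\int_{p_1}^{Q}\h_H(p)\,\frac{dp}{p^2}~,
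\label{eq:universal}
\ee
where $Q$ is the positive root of
\be
Q^2-\xi(p_2-p_1)\,Q-\xi p_1p_2=0~.
\label{eq:Q}
\ee
No property of the DM appears. For a narrow bin $Q\simeq\sqrt{\xi}\,p_2$, so a signal on the light target must reappear on the heavy one somewhere between the same recoil \emph{momentum} and the same recoil \emph{energy}. Going beyond this inequality, we identify the DM populations which are hardest for a second experiment to see, and use them to construct a test which is both necessary and sufficient.

Several of our ingredients are known. That endothermic scattering favors heavy nuclei is the basis of \cite{TSW}, and the accessible recoil ranges are studied in detail in \cite{BFKM}. Experiments were compared at equal momentum transfer in \cite{FFK}, for specific halos. The shape tests of \cite{BHSZ,SY} rely on the symmetry of an inelastic spectrum about a single point, and we take the decomposition of a halo into streams from \cite{FIW,IR,GHW17}. To our knowledge, the sharp relations of \Sec{sec:relations}, the elimination of the mass in \Sec{sec:eliminate}, and the resulting test are new.

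\Sec{sec:review} fixes our notation and assumptions and recalls the method of \cite{AFKM}. \Sec{sec:main} contains the derivations. We apply them to xenon, tungsten and lead in \Sec{sec:example}, collect the practical steps in \Sec{sec:recipe}, and summarize in \Sec{sec:conclusions}. \App{app:null} treats pairs of null results.

\section{Review of Halo-Independent Methods in Momentum Space}
\label{sec:review}

A nucleus $T$ of mass $M_T$ and recoil energy $E_R$ has momentum $p=\sqrt{2M_TE_R}$. A non-relativistic DM particle can produce this recoil if its laboratory speed is at least
\be
\vmin=\left|\frac{p}{2\mu_T}+\frac{\delta}{p}\right|~,\qquad \frac{1}{\mu_T}=\frac{1}{m_\chi}+\frac{1}{M_T}~.
\label{eq:vmin}
\ee
For spin-independent scattering the rate per unit target mass is (see, e.g., \cite{BHSZ,SY})
\be
\frac{dR}{dE_R}=C_T^2F_T^2(p)\,\h_T(p)~,\qquad
\h_T(p)=\sum_{\rm species}\frac{\rho_\chi\sigma_n}{2m_\chi\mu_{n\chi}^2}\int_{v\ge\vmin}\frac{f(\boldsymbol v)}{v}\,d^3v~.
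\label{eq:rate}
\ee
Here $C_T$ is the coherent coupling factor, $F_T$ the nuclear form factor, $\rho_\chi$ the local density, $\sigma_n$ and $\mu_{n\chi}$ the DM--nucleon cross section and reduced mass, and $f$ the laboratory velocity distribution. The function $\h_T$ is the rescaled halo integral of \cite{AFKM}, and we will call it the spectrum on $T$.

We use the word \emph{stream} for a population with definite $(m_\chi,\delta,v)$. Every spectrum is a superposition of streams,
\be
\h_T(p)=\int dw(m_\chi,\delta,v)\;\Theta(v-\vmin)~,\qquad dw\ge0~,
\label{eq:streams}
\ee
with a weight $w$ which is the same for all targets. By a \emph{model} we mean any such weight supported on $v\le\vmax$, where $\vmax$ is the largest laboratory speed one is willing to allow. We include the limit $m_\chi=\infty$, and we do not restrict the overall normalization.\footnote{The same form covers other interactions with $d\sigma/dE_R\propto1/v^2$, after a change of $C_T^2F_T^2$. It also covers an extra factor $v^2-\vmin^2$, because $(v^2-\vmin^2)\,\Theta(v-\vmin)=\int_0^v2u\,\Theta(u-\vmin)\,du$ is a superposition of slower streams.}

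The expected number of signal events in a bin of experiment $X$ is
\be
N_X=\sum_T\int_0^\infty dp\,K_{XT}(p)\,\h_T(p)~,\qquad \Phi_{XT}(p)\equiv\int_0^pK_{XT}(q)\,dq~.
\label{eq:counts}
\ee
The response $K_{XT}\ge0$ contains the exposure, $C_T^2F_T^2$, the Jacobian $p/M_T$, and the probability that the recoil is recorded in the bin. Finite energy resolution is therefore included, and we take $K_{XT}$ to be continuous. We drop the label $T$ for a detector with one nuclide.

As in \cite{AFKM}, we assume that the responses are known and that the experiments sample the same time-averaged halo. The first assumption means that the ratio of proton to neutron couplings and the momentum dependence of the interaction are fixed and common to all species. Our inequalities remain true for any narrower class of models, while statements that they are sharp refer to the class defined here.

For one elastic species, the spectra in a null experiment $A$ and a signal experiment $B$ are related by $\h_A(rp)=\h_B(p)$, with $r=\mu_A/\mu_B$. As $m_\chi$ runs from zero to infinity, $r$ runs monotonically from 1 to $M_A/M_B$. Ref.~\cite{AFKM} takes the exclusion curve of $A$ and the lower boundary of the region preferred by $B$, and forms the ratio of their momenta at equal height,
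\be
R(\h)=p_{\rm lim}(\h)/p_{\rm low}(\h)~.
\label{eq:R}
\ee
Masses with $r>\min R$ are excluded for all halos. When $\delta\ne0$ the spectra are neither monotonic nor related by a rescaling of $p$, so this construction is unavailable.

\section{Direct Detection Without Mass or Splitting Assumptions}
\label{sec:main}

In \Sec{sec:windows} we choose variables in which the DM mass drops out for one target and enters through a single number for any other. We use them in \Sec{sec:relations} to relate the spectra on two targets. The central step is \Sec{sec:eliminate}, which removes the remaining mass dependence. It leads to the exact test of \Sec{sec:test}, which we compare with \Eq{eq:R} in \Sec{sec:ratio}.

\subsection{Recoil Windows}
\label{sec:windows}

By \Eq{eq:streams}, a stream contributes a constant to $\h_T$ on the set of momenta it can reach, which we call its \emph{window} on $T$. Choose a reference nuclide $B$ and define
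\be
P(q)=q^2-2\mu_Bv\,q+2\mu_B\delta~,\qquad
\eta_T=1-\frac{\mu_B}{\mu_T}=\mu_B\left(\frac1{M_B}-\frac1{M_T}\right)<1~.
\label{eq:eta}
\ee
Multiplying the condition $\vmin\le v$ by $2\mu_Bq$, we find that a momentum $q>0$ lies in the window on $T$ if and only if
\be
P(q)\le\eta_T\,q^2\le P(-q)~.
\label{eq:master}
\ee
For $\delta\ge0$ the second inequality holds automatically.

On $B$ itself $\eta_B=0$. The window, if it is not empty, is an interval $[a,b]$ with
\be
b\pm a=2\mu_Bv~,\qquad ab=2\mu_B|\delta|~.
\label{eq:ab}
\ee
The upper sign applies for $\delta\ge0$ and the lower sign for $\delta<0$, and elastic scattering is the case $a=0$. Given the sign of $\delta$, we may thus label a stream by $(a,b,\mu_B)$, where
\be
\frac{b\pm a}{2\vmax}\le\mu_B\le M_B~.
\label{eq:murange}
\ee
In these variables \Eq{eq:master} reads
\begin{align}
(q-a)(q-b)&\le\eta_T\,q^2 &&(\delta\ge0)~,\label{eq:endo}\\
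(q+a)(q-b)&\le\eta_T\,q^2\le(q-a)(q+b) &&(\delta<0)~.\label{eq:exo}
\end{align}
Equivalently, the edges $a_T$ and $b_T$ of the window on $T$ obey
\be
b_T\pm a_T=r_T\,(b\pm a)~,\qquad a_Tb_T=r_T\,ab~,\qquad r_T=\frac{\mu_T}{\mu_B}=\frac{1}{1-\eta_T}~,
\label{eq:edges}
\ee
and the window is empty if there is no real solution.

A stream of weight $w$ gives $w\,[\Phi_B(b)-\Phi_B(a)]$ events in $B$, whatever its mass. A Poisson upper limit $N_{\rm lim}$ corresponds to the elastic exclusion curve $\h_{\rm lim}=N_{\rm lim}/\Phi_B$, so the limit on any stream is
\be
\frac{1}{w_{\rm lim}(a,b)}=\frac{1}{\h_{\rm lim}(b)}-\frac{1}{\h_{\rm lim}(a)}~.
\ee
For a counting experiment with one nuclide, the plot proposed in \cite{AFKM} therefore already contains the limits for every splitting.

Exothermic windows have a further property on which much of what follows depends. Dividing the two relations in \Eq{eq:edges} gives
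\be
\frac1{a_T}-\frac1{b_T}=\frac1a-\frac1b=\frac{v}{|\delta|}\qquad(\delta<0)~.
\label{eq:rigid}
\ee
In the variable $y=1/p$, \emph{a change of target translates an exothermic window without changing its length}. For a heavier target $\eta_T>0$, so \Eq{eq:exo} forces $a_T>a$ and the translation is toward smaller $y$.

If $v\to0$ at fixed density, then $w\propto1/v$ and the product $wv/|\delta|$ stays finite. The stream becomes a \emph{line}, for which $\h_T\,dp/p^2$ is concentrated at $p=\sqrt{2\mu_T|\delta|}$ with the same strength on every target. Lines describe exothermic DM at rest, and we count them among the streams.

\subsection{Relations Between Spectra on Different Targets}
\label{sec:relations}

Consider two nuclides with $M_H>M_L$, and write $\xi=M_H/M_L$ and $\Delta=\frac12(1/M_L-1/M_H)$. Since \Eq{eq:streams} is linear with non-negative weights, it is enough to prove each relation for a single stream.

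\paragraph{Elastic and endothermic scattering.}
Suppose a stream with $\delta\ge0$ reaches the momentum $p$ on $L$, which requires $p\le2M_L\vmax$. With $E=p^2/2M_L$, this means that
\be
\delta\le vp-\frac{p^2}{2m_\chi}-E~.
\label{eq:reach}
\ee
The same stream reaches $q$ on $H$ if and only if $D\equiv q^2/2\mu_H-vq+\delta\le0$.

For $q\le p$ we use \Eq{eq:reach} to eliminate $\delta$:
\be
D\le\frac{q^2}{2M_H}-E+v(p-q)-\frac{p^2-q^2}{2m_\chi}\le\frac{q^2}{2M_H}-E+\vmax(p-q)~.
\label{eq:left}
\ee
The last expression is a quadratic in $q$ which is negative at $q=p$, so it is non-positive down to its smaller root. For $q\ge p$ we rewrite \Eq{eq:reach} as $1/2\mu_L\le v/p-\delta/p^2$ and use $1/2\mu_H=1/2\mu_L-\Delta$ to eliminate the mass:
\be
\frac{D}{q^2}\le-\Delta+v\left(\frac1p-\frac1q\right)-\delta\left(\frac1{p^2}-\frac1{q^2}\right)\le-\Delta+\vmax\left(\frac1p-\frac1q\right)~.
\label{eq:right}
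\ee
It follows that every model with $\delta\ge0$ satisfies
\be
\h_H(q)\ge\h_L(p)\qquad\text{for all}\quad q_-(p)\le q\le q_+(p)~,
\label{eq:wedge}
\ee
where
\be
q_-(p)=M_H\vmax-\sqrt{M_H^2\vmax^2-2M_H(\vmax p-E)}~,\qquad q_+(p)=\frac{p}{1-p\,\Delta/\vmax}~.
\label{eq:qpm}
\ee

This interval cannot be enlarged. The stream with $m_\chi=\infty$, $v=\vmax$ and $\delta=\vmax p-E$ saturates \Eq{eq:left}, so it reaches $p$ on $L$ but nothing below $q_-$ on $H$. The stream with $\delta=0$, $v=\vmax$ and $\mu_L=p/2\vmax$ saturates \Eq{eq:right} and reaches nothing above $q_+$.\footnote{As $\vmax\to\infty$ the interval shrinks to the point $q=p$, where the inequality is evident from \Eq{eq:vmin}. At this point it also survives an unknown mediator propagator or DM form factor, since these depend only on the momentum transfer \cite{FFK}.}

\paragraph{Exothermic scattering.}
No pointwise relation can hold for $\delta<0$, because the position of a line on $H$ varies with the DM mass when its position on $L$ is held fixed. However, integrating \Eq{eq:rigid} over streams gives the sum rule
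\be
\int_0^\infty\h_T(p)\,\frac{dp}{p^2}=\int dw\,\frac{v}{|\delta|}~.
\label{eq:sumrule}
\ee
The right side does not depend on the target. In terms of recoil energy, the quantity $M_T^{-1/2}\int\h_T\,E_R^{-3/2}\,dE_R$ is the same for all nuclei in any purely exothermic model.

\paragraph{Either sign of the splitting.}
We can now prove \Eq{eq:universal}. Let $I=[p_1,p_2]$. The quadratic in \Eq{eq:Q} equals $\xi p_2(p_2-p_1)(1-\sqrt\xi)<0$ at $\sqrt{\xi}\,p_2$, so $Q>\sqrt\xi\,p_2$. For $\delta\ge0$ the claim then follows from \Eq{eq:wedge} at $q=p$. It also holds for a line, whose momentum on $H$ exceeds that on $L$ by a factor between 1 and $\sqrt\xi$.

It remains to treat an exothermic stream with $v>0$. Take $L$ as the reference nuclide, so that $0<\eta_H\le1-1/\xi$. For any interval $J=[a,b]$, let $J'$ be the set of $q$ satisfying \Eq{eq:exo} with this value of $\eta_H$, and let $|J|=\int_Jdp/p^2$. The map $J\mapsto J'$ has three properties.
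\begin{itemize}
\item It preserves length, $|J'|=|J|$, by \Eq{eq:rigid}.
\item It preserves inclusion. The right inequality in \Eq{eq:exo} forces $q>a$, so it stays true if $a$ is lowered or $b$ is raised. The left inequality is automatic for $q\le b$, and for $q>b$ its left side decreases under the same changes.
\item It maps $I$ into $[p_1,Q]$. The right inequality gives $q>p_1$. The left one gives $(q+p_1)(q-p_2)\le(1-1/\xi)q^2$, which is $q\le Q$.
\end{itemize}
If $W$ is the window on $L$, then $W'$ is the window on $H$. The last two properties give $(W\cap I)'\subset W'\cap[p_1,Q]$, and hence
\be
|W\cap I|=|(W\cap I)'|\le\big|\,W'\cap[p_1,Q]\,\big|~.
\ee
This is \Eq{eq:universal} for one stream, and so it holds for every model. The proof did not use $\vmax$.

This inequality is also sharp. The exothermic stream with $m_\chi=\infty$ and $W=I$, which is allowed whenever $p_2-p_1\le2M_L\vmax$, gives equality, and its window on $H$ ends exactly at $Q$. Neither the unit coefficient nor the upper limit can therefore be improved. A line just above $p_1$ with $m_\chi\to0$ shows that the lower limit cannot be raised.

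\subsection{Eliminating the Dark Matter Mass}
\label{sec:eliminate}

The relations above are necessary conditions. For an exact test we need the models which produce a given spectrum on the signal nuclide $B$ while producing as little as possible elsewhere. We define the \emph{extremal} streams as follows.
\begin{enumerate}
\item[\textbf{(a)}] For $\delta\ge0$ and any number of null nuclides, none lighter than $B$, they are the streams with $v=\vmax$.
\item[\textbf{(b)}] For $\delta\ge0$ and any number of null nuclides, none heavier than $B$, they are the streams with $m_\chi=\infty$.
\item[\textbf{(c)}] For $\delta<0$ and one null nuclide, either heavier or lighter than $B$, they are the streams with $m_\chi=\infty$ together with the lines.
\end{enumerate}
We will show that \emph{every model can be replaced by one made of extremal streams, with exactly the same spectrum on $B$ and a spectrum no larger on each null nuclide}. By linearity it suffices to replace one stream at a time. Streams which give no signal on $B$ are simply discarded.

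In cases (a) and (b), hold $a$ and $b$ fixed and vary $\mu_B$ over the range (\ref{eq:murange}). The spectrum on $B$ does not change. By \Eq{eq:endo}, the window on $T$ can only shrink when $\eta_T$ decreases, and by \Eq{eq:eta}, $\eta_T$ is proportional to $\mu_B$. In case (a) all the coefficients are non-negative, so all the windows are smallest at the lower end of the range, where $v=\vmax$. In case (b) they are non-positive, so all the windows are smallest at $\mu_B=M_B$. This proves the claim in both cases.\footnote{One can also stay within single-species models. Multiplying $1/\mu_B$, $\delta$ and all speeds by a common factor leaves $P(q)$ unchanged for every stream. In case (a) one increases this factor until the fastest particles reach $\vmax$, and in case (b) one decreases it until $m_\chi=\infty$.}

This argument fails in case (c), because changing the mass moves an exothermic window instead of shrinking it. We will cut the stream into pieces instead. Call the two nuclides $L$ and $H$; it does not matter which one is $B$. In the variable $y=1/p$, the two windows of a stream with $v>0$ are $[y_1,y_2]$ and $[y_1-c,y_2-c]$, with $0<c<y_1<y_2$. Define
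\be
\lambda(y)=\frac{y}{y-c}~,
\ee
which decreases with $y$ and exceeds 1. The product relation in \Eq{eq:edges} becomes
\be
\lambda(y_1)\,\lambda(y_2)=\frac{\mu_H}{\mu_L}\le\xi~.
\label{eq:lamprod}
\ee

Suppose first that $\lambda(y_1)\le\sqrt\xi$. For each $y$ in the window there is then a DM mass with $\mu_H/\mu_L=\lambda(y)^2$. A line with this mass, placed at $y$ on $L$, appears on $H$ at $y/\lambda(y)=y-c$ with the same strength. Superposing these lines uniformly in $y$ reproduces both windows exactly.

Suppose instead that $\lambda(y_1)>\sqrt\xi$. By continuity and \Eq{eq:lamprod}, there is a point $y_*\in(y_1,y_2]$ with
\be
\lambda(y_1)\,\lambda(y_*)=\xi~.
\ee
Consider the exothermic stream with $m_\chi=\infty$ whose window on $L$ is $[y_1,y_*]$. Its window on $H$ has length $y_*-y_1$, and the product of its endpoints is $y_1y_*/\xi=(y_1-c)(y_*-c)$. These two conditions fix that window to be $[y_1-c,y_*-c]$. The speed of this stream is
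\be
\frac{1/y_1-1/y_*}{2M_L}\le\frac{1/y_1-1/y_2}{2\mu_L}=v~,
\ee
so it respects $\vmax$. On the remaining interval $[y_*,y_2]$ we have $\lambda(y)\le\xi/\lambda(y_1)<\sqrt\xi$, so the remainder is a superposition of lines as before. This completes the proof.

In case (c) the replacement leaves \emph{both} spectra unchanged. As far as two given nuclei are concerned, any exothermic DM is indistinguishable from a mixture of infinitely heavy particles and particles at rest.

\subsection{Exact Comparisons Between Null and Positive Results}
\label{sec:test}

Let the positive result be described by any set $\mathcal C$ of allowed spectra $\h_B$, such as an unbinned likelihood region. Let the null results be upper limits on the expected counts in any number of bins.\footnote{We need only that lowering an allowed spectrum keeps it allowed. This is true of Poisson limits. We do not assume it for interval-based limits \cite{Yellin}.} The replacement of \Sec{sec:eliminate} preserves $\h_B$ and cannot violate a limit, and extremal streams are themselves allowed. Therefore \emph{some model fits all the data if and only if some mixture of extremal streams does}. Each extremal family has two parameters, and these fix the mass. If $\mathcal C$ is convex, a single convex feasibility problem thus settles the question for all masses, splittings and halos, and for any number of species.

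For one bin in each experiment the solution is explicit. Define the \emph{guaranteed ratio}
\be
\kappa=\inf_{\rm models}\frac{N_A}{N_B}~,
\ee
where here and below infima run over cases with a non-zero denominator. A ratio of sums is at least the smallest ratio of the terms, so $\kappa$ is the infimum over single extremal streams. Writing $\kappa_+$ for $\delta\ge0$ and $\kappa_-$ for $\delta<0$, we have $\kappa=\min(\kappa_+,\kappa_-)$.

For $\delta\ge0$,
\be
\kappa_+=\inf_{\substack{0\le a<b\\ a+b\le2M_B\vmax}}
\frac{\sum_T\left[\Phi_{AT}(b_T)-\Phi_{AT}(a_T)\right]}{\Phi_B(b)-\Phi_B(a)}~.
\label{eq:kplus}
\ee
The edges follow from \Eq{eq:edges} with the upper sign, empty windows contribute zero, and
\be
\frac{1}{r_T}=1-\frac{a+b}{2\vmax}\left(\frac1{M_B}-\frac1{M_T}\right)\quad\text{in case (a)}~,\qquad
r_T=\frac{M_T}{M_B}\quad\text{in case (b)}~.
\ee
For $\delta<0$, a line of unit strength at momentum $p$ gives $p^2K(p)$ events, so
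\be
\kappa_-=\min\left\{\;\inf_{p,\,\lambda}\frac{\lambda^2K_A(\lambda p)}{K_B(p)}~,\;\;
\inf_{\substack{0<a<b\\ b-a\le2M_B\vmax}}\frac{\Phi_A(b_A)-\Phi_A(a_A)}{\Phi_B(b)-\Phi_B(a)}\;\right\}~.
\label{eq:kminus}
\ee
Here $\lambda$ runs between 1 and $\sqrt{M_A/M_B}$, and the edges follow from \Eq{eq:edges} with the lower sign and $r_A=M_A/M_B$. Apart from $\vmax$, these formulas contain only detector properties.

Suppose that $B$ requires $N_B\ge N_{\rm low}$ and $A$ requires $N_A\le N_{\rm lim}$. If
\be
\kappa\,N_{\rm low}>N_{\rm lim}~,
\label{eq:test}
\ee
then no model fits both. If $\kappa N_{\rm low}<N_{\rm lim}$, some extremal stream normalized to $N_B=N_{\rm low}$ fits both. By continuity, so does a nearby stream of finite mass and non-zero speed. The counting test is therefore exact even if one insists on a single species.

A few features of $\kappa$ are useful in practice.
\begin{itemize}
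\item If $A$ is heavier and $K_B$ vanishes outside $[p_1,p_2]$, \Eq{eq:universal} gives a bound for either sign of $\delta$ with no minimization over streams:
\be
\kappa\ge\frac{\min_{[p_1,Q]}p^2K_A(p)}{\max_{[p_1,p_2]}p^2K_B(p)}~.
\label{eq:quick}
\ee
\item If $A$ is lighter and $K_B(p)>0$ for some $p<M_B\vmax$, then $\kappa_+=0$. A narrow window around $p$ has $r_A(a+b)^2<4ab$, so its window on $A$ is empty. This is the mechanism of \cite{TSW}.
\item In case (a) the signal detector may also contain several nuclides, with $B$ the heaviest. The others have $\eta_T<0$, so lowering $\mu_B$ enlarges their windows. \Eq{eq:kplus} then remains exact with its denominator summed over nuclides.
\item For $\delta<0$ and several null nuclides, the sum of their individual values of $\kappa_-$ is a valid lower bound, although it need not be sharp.
\end{itemize}

The ratio $\kappa$ also measures the tension between two results. Let the observed counts $n_A$ and $n_B$ be independent Poisson variables. Suppose the mean background is at most $\beta$ in $B$ and is unknown in $A$. Fix the bins and a number $0<\theta\le1$ before looking at the data, and define
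\be
Z=(1+\kappa\theta)^{n_B}\,(1-\theta)^{n_A}\,e^{-\kappa\theta\beta}~,
\label{eq:Z}
\ee
with $0^0=1$. A Poisson variable obeys $\langle z^n\rangle=e^{(z-1)\langle n\rangle}$, so in every model
\be
\langle Z\rangle\le e^{\theta(\kappa N_B-N_A)}\le1~.
\ee
By Markov's inequality, the probability that $Z\ge1/\alpha$ is at most $\alpha$. Hence $\min(1,1/Z)$ is a conservative $p$-value for the hypothesis that some model, together with the backgrounds, produced both counts. This last step is the standard use of an e-value \cite{VW}. It requires no asymptotic approximation or simulation, and any lower bound may be used in place of $\kappa$. For example, with $\theta=1$, $\beta=0$ and $n_A=0$, the $p$-value is $(1+\kappa)^{-n_B}$.

\subsection{Relation to the Ratio Test}
\label{sec:ratio}

An exact test improves on \Eq{eq:R} even in the setting of \cite{AFKM}, with one elastic species and no speed limit. The smallest signal in $A$ compatible with $B$ is then
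\be
N_A^{\rm min}(r)=\inf_{\h_B\in\mathcal C}\int dq\,K_A(q)\,\h_B(q/r)~,
\ee
where $\mathcal C$ now contains only non-increasing spectra. It follows that $N_A^{\rm min}$ is non-decreasing in $r$. If $r_c$ is the value at which it first exceeds $N_{\rm lim}$, masses with $r>r_c$ are excluded, while those with $N_A^{\rm min}(r)<N_{\rm lim}$ are allowed. The ratio test establishes only that $r_c\le\min R$.

The gap can be arbitrarily large. Let $A$ have a response which is flat in energy over the relevant range, $K_A=2kq$, so that $\h_{\rm lim}=N_{\rm lim}/(kq^2)$. Suppose that $B$ measures $\h_B=N_{\rm lim}/(kR_0^2p^2)$ on $[p_1,p_2]$ with negligible error, and has no sensitivity elsewhere. The smallest allowed spectrum is constant below $p_1$ and zero above $p_2$, which gives $\min R=R_0$. On the other hand,
\be
N_A^{\rm min}(r)=N_{\rm lim}\,\frac{r^2}{R_0^2}\left(1+2\ln\frac{p_2}{p_1}\right)~,\qquad
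r_c=\frac{R_0}{\sqrt{1+2\ln(p_2/p_1)}}~.
\ee

For a xenon signal and a tungsten limit, $M_A/M_B\simeq1.4$. If $R_0=1.5$, the curve $R(\h)$ lies entirely above $M_A/M_B$, a situation which \cite{AFKM} classifies as consistent for all masses. Yet a signal spanning one decade in energy has $r_c\simeq0.83<1$, and every mass is excluded. The reason is that an exclusion curve constrains one stream at a time, while the detector counts their sum. At fixed mass this effect is captured by the global methods of \cite{FK,GHW16,IR}, and \Sec{sec:test} captures it for all masses and splittings together.

\section{A Sample Analysis: Comparing Xenon with Tungsten and Lead}
\label{sec:example}

LZ observed one event at $248\pm23\,({\rm stat})\pm23\,({\rm sys})$~keV in an exposure of 2.84~tonne-years, with a global significance of $2.6\sigma$ \cite{LZ}. Tests with heavy elements have been studied for particular masses and halos in \cite{GLRW}. Here we ask what heavy targets \emph{must} see if such a signal is confirmed.

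We use an idealized setup in which everything can be evaluated by hand; it is not a fit to the LZ data. The targets are pure $^{131}$Xe, $^{184}$W and $^{208}$Pb, with unit efficiency and perfect resolution. The xenon signal lies between 225 and 270~keV, so that $p_1=234.3$~MeV and $p_2=256.7$~MeV.

\Eq{eq:universal} first tells us where to look. For any masses, splittings and halos, the integral of $\h\,dp/p^2$ over the xenon bin is matched or exceeded in the band 160--275~keV in tungsten, and in the band 141--277~keV in lead. These bands depend only on the nuclear masses.

For $\delta\ge0$ we can say more. Take $\vmax=800$~km/s, and let $\h_*$ be the supremum of the xenon spectrum over the bin. Both $q_-$ and $q_+$ increase with $p$ in this bin, since $p_2<M_{\rm Xe}\vmax\simeq326$~MeV. \Eq{eq:wedge} therefore gives $\h_H\ge\h_*$ throughout $[q_-(p_2),q_+(p_1)]$, which is about 115--199~keV in tungsten and 94--189~keV in lead. For equal couplings to protons and neutrons $C_T$ is the mass number, and for exposures $\mathcal E$ we obtain
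\be
\kappa_+\ge\frac{\mathcal E_H\,C_H^2\int_{q_-(p_2)}^{q_+(p_1)}F_H^2\;p\,dp/M_H}{\mathcal E_{\rm Xe}\,C_{\rm Xe}^2\int_{p_1}^{p_2}F_{\rm Xe}^2\;p\,dp/M_{\rm Xe}}~.
\label{eq:samplebound}
\ee

We use the Helm form factor $F^2=[3j_1(x)/x]^2e^{-p^2s^2}$, where $x=pr_n$, $s=0.9$~fm, and the radii $r_n$ follow the parameterization of \cite{LS}. The function $G=j_0^2+j_1^2$ obeys $G'=-4j_1^2/x$, so
\be
\int\left[\frac{3j_1(x)}{x}\right]^2\frac{p\,dp}{M}=\frac{9}{4Mr_n^2}\left[G(x_1)-G(x_2)\right]
\ee
between the limits $x_1$ and $x_2$. To keep \Eq{eq:samplebound} a lower bound, we replace the Gaussian factor by its smallest value in the numerator and by its largest value in the denominator.

\begin{table}[t]
\centering
\begin{tabular}{lccc}
\hline
 & Xe & W & Pb\\
\hline
$M$ (GeV) & 122.0 & 171.4 & 193.8\\
$r_n$ (fm) & 5.836 & 6.564 & 6.849\\
Momentum range (MeV) & 234.3--256.7 & 198.6--261.4 & 190.6--270.4\\
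Range of $x$ & 6.930--7.592 & 6.607--8.696 & 6.616--9.383\\
$G(x_1)-G(x_2)$ & $1.60\times10^{-3}$ & $6.06\times10^{-3}$ & $9.31\times10^{-3}$\\
$e^{-p^2s^2}$ & $\le0.320$ & $\ge0.241$ & $\ge0.218$\\
$\int F^2\,dE_R$ (keV) & $\le0.0108$ & $\ge0.0173$ & $\ge0.0195$\\
\hline
\end{tabular}
\caption{Inputs to \Eq{eq:samplebound}. The momentum range is $[p_1,p_2]$ for xenon and $[q_-(p_2),q_+(p_1)]$ for the heavier targets.}
\label{tab:sample}
\end{table}

The values in Table~\ref{tab:sample} give
\be
\frac{N_{\rm W}}{\mathcal E_{\rm W}}\ge3.1\,\frac{N_{\rm Xe}}{\mathcal E_{\rm Xe}}~,\qquad
\frac{N_{\rm Pb}}{\mathcal E_{\rm Pb}}\ge4.5\,\frac{N_{\rm Xe}}{\mathcal E_{\rm Xe}}\qquad(\delta\ge0)~.
\ee
A true xenon rate of one event per 2.84~tonne-years would thus imply at least 1.0 event per tonne-year in tungsten and 1.5 in lead. This holds for every elastic or endothermic model with speeds below 800~km/s. We have not carried out the minimization in \Eq{eq:kplus}, which can only raise these numbers. They do depend on the Helm form factor, which is crude at these momenta.

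For $\delta<0$, \Eq{eq:kminus} shows how a signal could hide. The Helm form factor of lead vanishes at 314~MeV, inside the range $[p_1,\sqrt\xi\,p_2]$ that a line can reach, so $\kappa_-=0$ for lead in this approximation. For tungsten there is a zero at 232~MeV, just below the band. The guaranteed number of exothermic events is thus controlled by the true depth of the diffraction minima, and we do not quote a value for it.

\section{Analysis Recipe}
\label{sec:recipe}

In practice the comparison of a signal experiment $B$ with a null experiment $A$ takes four steps.
\begin{enumerate}
\item Compute the response $K(p)$ and its integral $\Phi(p)$ for each nuclide and bin, as in \Eq{eq:counts}. These curves are all that a collaboration needs to publish alongside its counts and backgrounds.
\item If $A$ is heavier, check that it covers the band $[p_1,Q]$, or the interval (\ref{eq:qpm}) if only $\delta\ge0$ is of interest. \Eqs{eq:quick}{eq:wedge} then give quick lower bounds on $\kappa$ and $\kappa_+$, respectively.
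\item For the exact ratio, evaluate the two-variable infima in \Eqs{eq:kplus}{eq:kminus}. Apply \Eq{eq:test} to decide consistency, or \Eq{eq:Z} to obtain a $p$-value.
\item To use the full spectral information, fit the data with non-negative mixtures of the extremal streams of \Sec{sec:eliminate}. If no such mixture fits, then no model does.
\end{enumerate}

\section{Conclusions}
\label{sec:conclusions}

We have extended the mass-independent comparison of direct detection experiments from one elastic species to arbitrary mixtures of elastic, endothermic and exothermic species. The spectra on two targets obey the sharp inequality (\ref{eq:universal}) for either sign of the splitting. They also obey the pointwise bound (\ref{eq:wedge}) for $\delta\ge0$ and the sum rule (\ref{eq:sumrule}) for $\delta<0$. The least visible models are made of particles which move at the maximum speed, are infinitely heavy, or are at rest. This yields a necessary and sufficient test, which can exclude every mass in cases where the ratio test of \cite{AFKM} excludes none.

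The reduction to extremal streams is complete for two nuclides. For $\delta\ge0$ it also covers any number of null nuclides lying on one side of the signal nuclide in mass. In other configurations our pairwise bounds remain valid, but we have not shown that they are sharp. When spectral shapes are used, a model which passes the test may need several species, so assuming a single species can give further constraints. Finally, the method takes the couplings and nuclear responses as given. For a signal at high recoil energy, these are the inputs which would most need to be improved.

\appendix

\section{Comparisons Between Two Upper Limits}
\label{app:null}

The guaranteed ratio also decides when one null result makes another redundant. Suppose that $A$ and $B$ set the limits $N_A\le N_A^{\rm lim}$ and $N_B\le N_B^{\rm lim}$. If
\be
\kappa\ge N_A^{\rm lim}/N_B^{\rm lim}~,
\label{eq:null}
\ee
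then every model allowed by $A$ has $N_B\le N_A/\kappa\le N_B^{\rm lim}$, and so it is allowed by $B$. If \Eq{eq:null} fails, there is a stream with $N_A/N_B<N_A^{\rm lim}/N_B^{\rm lim}$. Choosing its weight so that $N_B$ is slightly above $N_B^{\rm lim}$ gives a model which $B$ excludes and $A$ allows. \Eq{eq:null} is therefore necessary and sufficient for $A$ to supersede $B$ for all masses, splittings and halos.

\begin{thebibliography}{99}

\bibitem{Goodman} M.~W.~Goodman and E.~Witten, \emph{Detectability of certain dark matter candidates}, Phys. Rev. D 31 (1985) 3059.

\bibitem{TSW} D.~Tucker-Smith and N.~Weiner, \emph{Inelastic dark matter}, arXiv:hep-ph/0101138.

\bibitem{Exo} P.~W.~Graham, R.~Harnik, S.~Rajendran and P.~Saraswat, \emph{Exothermic dark matter}, arXiv:1004.0937.

\bibitem{LZ} LZ Collaboration, \emph{Search for dark matter particle interactions in an extended nuclear recoil energy window with the LUX-ZEPLIN (LZ) experiment}, arXiv:2609.02823.

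\bibitem{Palmisano} S.~Palmisano, M.~Tammaro and A.~Tesi, \emph{Inferring dark matter masses and interactions from high recoil energy events in LUX-ZEPLIN}, arXiv:2609.15985.

\bibitem{Chattaraj} A.~Chattaraj, A.~Majumdar, D.~K.~Papoulias and R.~Srivastava, \emph{One event, many interpretations: dark matter scenarios for the LZ high energy nuclear recoil}, arXiv:2612.13677.

\bibitem{GLRW} P.~W.~Graham, J.~P.~Luengas, H.~Ramani and S.~S.~Y.~Wong, \emph{Testing the inelastic dark matter interpretation of the LZ event with heavy-element experiments}, arXiv:2610.21041.

\bibitem{FLW} P.~J.~Fox, J.~Liu and N.~Weiner, \emph{Integrating out astrophysical uncertainties}, arXiv:1011.1915.

\bibitem{FKT} P.~J.~Fox, G.~D.~Kribs and T.~M.~P.~Tait, \emph{Interpreting dark matter direct detection independently of the local velocity and density distribution}, arXiv:1011.1910.

\bibitem{FKM} P.~J.~Fox, Y.~Kahn and M.~McCullough, \emph{Taking halo-independent dark matter methods out of the bin}, arXiv:1403.6830.

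\bibitem{FK} B.~Feldstein and F.~Kahlhoefer, \emph{Quantifying (dis)agreement between direct detection experiments in a halo-independent way}, arXiv:1409.5446.

\bibitem{GHW16} G.~B.~Gelmini, J.-H.~Huh and S.~J.~Witte, \emph{Assessing compatibility of direct detection data: halo-independent global likelihood analyses}, arXiv:1607.02445.

\bibitem{BS} N.~Bozorgnia and T.~Schwetz, \emph{What is the probability that direct detection experiments have observed dark matter?}, arXiv:1410.6160.

\bibitem{FIW} F.~Ferrer, A.~Ibarra and S.~Wild, \emph{A novel approach to derive halo-independent limits on dark matter properties}, arXiv:1506.03386.

\bibitem{IR} A.~Ibarra and A.~Rappelt, \emph{Optimized velocity distributions for direct dark matter detection}, arXiv:1703.09168.

\bibitem{GHW17} G.~B.~Gelmini, J.-H.~Huh and S.~J.~Witte, \emph{Unified halo-independent formalism from convex hulls for direct dark matter searches}, arXiv:1707.07019.

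\bibitem{BHSZ} N.~Bozorgnia, J.~Herrero-Garcia, T.~Schwetz and J.~Zupan, \emph{Halo-independent methods for inelastic dark matter scattering}, arXiv:1305.3575.

\bibitem{SY} S.~Scopel and K.-H.~Yoon, \emph{A systematic halo-independent analysis of direct detection data within the framework of inelastic dark matter}, arXiv:1405.0364.

\bibitem{KKS} S.~Kang, A.~Kar and S.~Scopel, \emph{Halo-independent bounds on inelastic dark matter}, arXiv:2308.13203.

\bibitem{DS} M.~Drees and C.-L.~Shan, \emph{Model-independent determination of the WIMP mass from direct dark matter detection data}, arXiv:0803.4477.

\bibitem{HMS} J.~Herrero-Garcia, Y.~M\"uller and T.~Schwetz, \emph{Astrophysics-independent determination of dark matter parameters from two direct detection signals}, arXiv:1908.07037.

\bibitem{BCH} M.~Blennow, S.~Clementz and J.~Herrero-Garcia, \emph{Pinning down inelastic dark matter in the Sun and in direct detection}, arXiv:1512.03317.

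\bibitem{AFKM} A.~J.~Anderson, P.~J.~Fox, Y.~Kahn and M.~McCullough, \emph{Halo-independent direct detection analyses without mass assumptions}, JCAP 10 (2015) 012, arXiv:1504.03333.

\bibitem{KG} B.~J.~Kavanagh and A.~M.~Green, \emph{Improved determination of the WIMP mass from direct detection data}, arXiv:1207.2039.

\bibitem{BFKM} J.~Bramante, P.~J.~Fox, G.~D.~Kribs and A.~Martin, \emph{The inelastic frontier: discovering dark matter at high recoil energy}, arXiv:1608.02662.

\bibitem{FFK} B.~Feldstein, A.~L.~Fitzpatrick and E.~Katz, \emph{Form factor dark matter}, arXiv:0908.2991.

\bibitem{Yellin} S.~Yellin, \emph{Finding an upper limit in the presence of unknown background}, Phys. Rev. D 66 (2002) 032005.

\bibitem{VW} V.~Vovk and R.~Wang, \emph{E-values: calibration, combination and applications}, Ann. Statist. 49 (2021) 1736.

\bibitem{LS} J.~D.~Lewin and P.~F.~Smith, \emph{Review of mathematics, numerical factors, and corrections for dark matter experiments based on elastic nuclear recoil}, Astropart. Phys. 6 (1996) 87.

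\end{thebibliography}

\end{document}
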